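\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\St}{St}

\title{Stabilization of Schubert products by divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardt and Wallach determined how far two permutations must be shifted before the product of their Schubert polynomials stops acquiring new terms. They also proved N.~Li's conjecture that every shift up to that point contributes a new term. We give a short, elementary proof of both statements, and of their formula for the smallest symmetric group over which a Schubert product expands.

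The operators $\partial_1\partial_2\cdots\partial_i$ detect the new terms, and a recursion with nonnegative summands evaluates these operators on a product. The second formula comes from the degree of a Schubert polynomial in one variable. We need neither back-stable functions nor the nonnegativity of the Schubert structure constants.
\end{abstract}

\maketitle

\section{Introduction}

Write $S_\Z$ for the group of permutations of $\Z$ that move finitely many integers, and $S_{\Z_+}=\bigcup_n S_n$ for the subgroup fixing every nonpositive integer. The \emph{Schubert polynomials} $\Sch_w$, $w\in S_{\Z_+}$, of Lascoux and Sch\"utzenberger \cite{LS} are a basis of $\Q[x_1,x_2,\ldots]$, so there are \emph{structure constants} $c_{u,v}^w$ with
\[
\Sch_u\Sch_v=\sum_{w\in S_{\Z_+}} c_{u,v}^w\Sch_w .
\]
This paper is about the way the expansion changes under the shift $\gamma:S_\Z\to S_\Z$, where $\gamma(w)(i)=w(i-1)+1$. For $u,v\in S_{\Z_+}$ and $k\ge0$, put
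\[
V_k(u,v)=\left\{w\in S_\Z \;\middle|\; \gamma^k(w)\in S_{\Z_+}\text{ and } c_{\gamma^k(u),\gamma^k(v)}^{\gamma^k(w)}\ne0\right\}.
\]
By work of Li \cite{Li}, these sets form an increasing chain that is eventually constant.

\begin{definition}
The \emph{back-stabilization number} $\BS(u,v)$ is the least $k\ge 0$ from which the chain is constant. The \emph{stability number} $\St(u,v)$ is the least $k\ge0$ with $V_k(u,v)=V_{k+1}(u,v)$.
\end{definition}

Set $\theta_i(w)=1$ if $w(i)>w(j)$ for some $j>i$, and $\theta_i(w)=0$ otherwise. Thus $\lambda_i(w)=\sum_{j\le i}\theta_j(w)$ counts the nonzero entries of the Lehmer code of $w$ up to position $i$.

\begin{conjecture}[Li {\cite[Conjecture~1.5]{Li}}]\label{conj:li}
For $u,v\in S_{\Z_+}$:
\begin{enumerate}
\item[(a)] $\BS(u,v)=\St(u,v)$;
\item[(b)] $\BS(u,v)\le\max\{i\mid\theta_i(u)=1\text{ or }\theta_i(v)=1\}$, where $\max\emptyset=0$.
\end{enumerate}
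\end{conjecture}

Our main purpose is a new proof of the following theorem of Hardt and Wallach.

\begin{theorem}[Back-Stabilization Theorem {\cite[Theorem~1.3]{HW}}]\label{thm:back}
Conjecture~\ref{conj:li} holds, and every pair $u,v\in S_{\Z_+}$ satisfies
\begin{equation}\label{eq:back}
\BS(u,v)=\max_{i\ge0}\,(\lambda_i(u)+\lambda_i(v)-i).
\end{equation}
\end{theorem}

Li \cite{Li} settled the case where one factor is Grassmannian. She also bounded $\BS(u,v)$ by the sum of the lengths, $\ell(u)+\ell(v)$, and Assaf and Searles \cite{AS} sharpened this bound. The only previous proof of Theorem~\ref{thm:back} known to us is the one in \cite{HW}; the later papers \cite{HW2,HHY} build on its formulas. That proof lifts the product to a shuffle algebra of colored words, compares increasing suffixes by means of back-stable slide polynomials, and obtains part (a) of the conjecture by lifting two differential operators to words. It also depends on the geometric theorem that $c_{u,v}^w\ge0$.

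We work entirely with ordinary polynomials and their divided differences. A single induction (Proposition~\ref{prop:main}) decides whether a given shift adds a term. Both \eqref{eq:back} and the conjecture follow from this one criterion, with no separate argument for part (a).

\begin{example}\label{ex:intro}
For $u=v=231$, the numbers $\lambda_i(u)+\lambda_i(v)-i$ are $0,1,2,1,0,\ldots$, so exactly the first two shifts add terms:
\[
\Sch_{231}^2=\Sch_{3412},\qquad
\Sch_{1342}^2=\Sch_{14523}+\Sch_{23514},\qquad
\Sch_{12453}^2=\Sch_{125634}+\Sch_{134625}+\Sch_{23451}.
\]
The new terms are those whose permutation does not begin with $1$.
\end{example}

The second main theorem of \cite{HW} concerns the other end of the permutations. Let $\FS(w)$ be the least $n\ge1$ with $w\in S_n$, and let $\FS(u,v)$ be the largest value of $\FS(w)$ among the $w$ with $c_{u,v}^w\ne0$. Set $\Theta_i(w)=1$ if $w(j)>w(i)$ for some $j<i$, and $\Theta_i(w)=0$ otherwise, and put $\Lambda_i(w)=\sum_{j\ge i}\Theta_j(w)$.

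\begin{theorem}[Forward-Stability Theorem {\cite[Theorem~1.6]{HW}}]\label{thm:forward}
Every pair $u,v\in S_{\Z_+}$ satisfies
\begin{equation}\label{eq:forward}
\FS(u,v)=\max_{i\le1+\max(\FS(u),\FS(v))}(\Lambda_i(u)+\Lambda_i(v)+i-1).
\end{equation}
\end{theorem}

Hardt and Wallach deduce this from Theorem~\ref{thm:back}, using conjugation by the longest permutation and a further argument with differential operators. We prove it directly, from the additivity of degrees under multiplication.

Several of our ingredients have precedents. Lemma~\ref{lem:code}, and the idea of working at an index where the maximum in \eqref{eq:back} is attained, are adapted from the study of increasing suffixes in \cite[Sections~5.3--5.4]{HW}. The recursion \eqref{eq:rec} is a form of the twisted Leibniz rule. Iterates of that rule and their positivity properties were studied by Kirillov \cite{Kirillov}, Liu \cite{Liu}, and Berenstein and Richmond \cite{BR}. The degrees in Proposition~\ref{prop:degree} can also be read from the description of the supports of Schubert polynomials by Fink, M\'esz\'aros, and St.~Dizier \cite{FMS}. We use none of these results as input: the only facts quoted without proof are the textbook properties (S1)--(S3) below.

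\medskip

Section~\ref{sec:background} collects the background on permutations and divided differences. Section~\ref{sec:back} proves Theorem~\ref{thm:back}, and Section~\ref{sec:forward}, which is independent of it, proves Theorem~\ref{thm:forward}.

\section{Permutations and divided differences}\label{sec:background}

\subsection{Descents and the Lehmer code}

For $j\ge1$, let $s_j$ be the transposition of $j$ and $j+1$, so that $ws_j$ is $w$ with the entries in positions $j$ and $j+1$ exchanged. Put $\delta_j(w)=1$ if $w(j)>w(j+1)$, and $\delta_j(w)=0$ otherwise. A descent is an inversion, so
\begin{equation}\label{eq:descent}
\delta_j(w)\le\theta_j(w)\qquad\text{and}\qquad\delta_j(w)\le\Theta_{j+1}(w).
\end{equation}

\begin{lemma}\label{lem:code}
Let $w\in S_{\Z_+}$ and $j\ge 1$, and write $\delta=\delta_j(w)$.
\begin{enumerate}
\item[(a)] $\theta_l(ws_j)=\theta_l(w)$ for $l<j$, and $\Theta_l(ws_j)=\Theta_l(w)$ for $l>j+1$.
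\item[(b)] If $\theta_{j+1}(w)=0$, then $\theta_j(w)=\delta$ and $\theta_j(ws_j^\delta)=0$.
\item[(c)] If $\Theta_j(w)=0$, then $\Theta_{j+1}(w)=\delta$ and $\Theta_{j+1}(ws_j^\delta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ne j,j+1$, the exchange preserves the entry in position $l$ and the set of entries on each side of it. This gives (a).

In (b), $w(j+1)$ is the smallest entry to the right of position $j$, so $\theta_j(w)=\delta$. The entry of $ws_j^\delta$ in position $j$ is $\min(w(j),w(j+1))$, which is smaller than every later entry.

In (c), $w(j)$ is the largest entry to the left of position $j+1$, so $\Theta_{j+1}(w)=\delta$. The entry of $ws_j^\delta$ in position $j+1$ is $\max(w(j),w(j+1))$, which is larger than every earlier entry.
\end{proof}

\subsection{Schubert polynomials}

Let $s_j$ act on polynomials by exchanging $x_j$ and $x_{j+1}$, and put
\[
\alpha_j=x_{j+1}-x_j,\qquad\qquad \partial_jf=\frac{s_jf-f}{\alpha_j}.
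\]
This is the usual divided difference operator. We take the following from \cite[Chapter~IV]{Macdonald}; see also \cite{BJS} for (S2).
\begin{enumerate}
\item[(S1)] $\partial_j\Sch_w=\Sch_{ws_j}$ if $w(j)>w(j+1)$, and $\partial_j\Sch_w=0$ otherwise.
\item[(S2)] $\Sch_w$ is homogeneous of degree $\ell(w)$, with nonnegative coefficients, and $\Sch_{\id}=1$.
\item[(S3)] The $\Sch_w$ with $w\in S_n$ are a basis of the space $H_n$ spanned by the monomials $x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}$ with $0\le a_i\le n-i$.
\end{enumerate}
Since $s_jf=f+\alpha_j\partial_jf$, property (S1) can be rewritten as
\begin{equation}\label{eq:swap}
s_j\Sch_w=\sum_{\epsilon=0}^{\delta_j(w)}\alpha_j^{\epsilon}\,\Sch_{ws_j^\epsilon}.
\end{equation}
Both of our proofs rest on this identity.

For completeness we include the reason the sets $V_k(u,v)$ are nested. The substitution in the proof is one of those studied by Bergeron and Sottile \cite{BergeronSottile}.

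\begin{lemma}[Li \cite{Li}]\label{lem:shift}
If $u,v,w\in S_{\Z_+}$, then $c_{\gamma(u),\gamma(v)}^{\gamma(w)}=c_{u,v}^w$.
\end{lemma}

\begin{proof}
Let $w=s_{i_1}\cdots s_{i_m}$ be a reduced expression. By (S1) and (S2), the coefficient of $\Sch_w$ in a polynomial $f$ is the constant term of $\partial_{i_1}\cdots\partial_{i_m}f$. The ring homomorphism $R$ with $R(x_1)=0$ and $R(x_{j+1})=x_j$ preserves constant terms and satisfies $\partial_jR=R\partial_{j+1}$. As $\gamma(s_j)=s_{j+1}$, the coefficient of $\Sch_w$ in $Rf$ therefore equals the coefficient of $\Sch_{\gamma(w)}$ in $f$. In particular $R\Sch_{\gamma(u)}=\Sch_u$ and $R\Sch_{\gamma(v)}=\Sch_v$. Now take $f=\Sch_{\gamma(u)}\Sch_{\gamma(v)}$.
\end{proof}

\section{Proof of the back-stabilization conjecture}\label{sec:back}

For $u,v\in S_{\Z_+}$ and $j\ge0$, write
\[
\mu_j(u,v)=\lambda_j(u)+\lambda_j(v)-j,
\]
or just $\mu_j$ when the pair is $(u,v)$. Then $\mu_0=0$, $\mu_j\to-\infty$ as $j\to\infty$, and
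\begin{equation}\label{eq:step}
\mu_j-\mu_{j-1}=\theta_j(u)+\theta_j(v)-1\qquad\text{for } j\ge1.
\end{equation}

\subsection{Detecting new terms}

As in Example~\ref{ex:intro}, the terms added by a shift are the $\Sch_w$ with $w(1)\ne1$. Divided differences tell us whether there are any.

\begin{lemma}\label{lem:detect}
The Schubert expansion of a polynomial $f$ involves some $\Sch_w$ with $w(1)\ne1$ if and only if $\partial_1\partial_2\cdots\partial_if\ne0$ for some $i\ge1$.
\end{lemma}

\begin{proof}
Applying $\partial_i,\partial_{i-1},\ldots,\partial_1$ in turn moves the entry $w(i+1)$ leftward. By (S1), $\partial_1\cdots\partial_i\Sch_w$ equals $\Sch_{ws_i\cdots s_1}$ if $w(i+1)$ is smaller than all of $w(1),\ldots,w(i)$, and is zero otherwise. The first case occurs for some $i\ge1$ exactly when $w(1)\ne1$. For fixed $i$ the permutations $ws_i\cdots s_1$ are distinct for distinct $w$, so the surviving terms cannot cancel.
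\end{proof}

\subsection{A positive recursion}

We must decide when $\partial_1\cdots\partial_i(\Sch_u\Sch_v)$ vanishes. To make an induction possible, we allow one extra factor. For integers $j,c\ge0$, define
\[
E_j(c,u,v)=\partial_1\partial_2\cdots\partial_j\left(\alpha_{j+1}^c\Sch_u\Sch_v\right),
\]
so that $E_0(c,u,v)=\alpha_1^c\Sch_u\Sch_v$.

\begin{lemma}
For $j\ge1$,
\begin{equation}\label{eq:rec}
E_j(c,u,v)=\sum_{(b,\epsilon,\eta)\ne(0,0,0)}\binom cb\,\alpha_{j+1}^{c-b}\;E_{j-1}\left(b+\epsilon+\eta-1,\;us_j^\epsilon,\;vs_j^\eta\right),
\end{equation}
where the indices satisfy $0\le b\le c$, $\;0\le\epsilon\le\delta_j(u)$, and $0\le\eta\le\delta_j(v)$.
\end{lemma}

\begin{proof}
We have $s_j\alpha_{j+1}=\alpha_{j+1}+\alpha_j$. The binomial theorem and \eqref{eq:swap} then give
\[
s_j\left(\alpha_{j+1}^c\Sch_u\Sch_v\right)=\sum_{b,\epsilon,\eta}\binom cb\,\alpha_{j+1}^{c-b}\,\alpha_j^{b+\epsilon+\eta}\,\Sch_{us_j^\epsilon}\Sch_{vs_j^\eta}.
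\]
To compute $\partial_j$, delete the term $(0,0,0)$ and divide by $\alpha_j$. Then apply $\partial_1\cdots\partial_{j-1}$, which commutes with multiplication by $\alpha_{j+1}=x_{j+2}-x_{j+1}$.
\end{proof}

Let $p$ be the point $(x_1,x_2,x_3,\ldots)=(1,2,3,\ldots)$. Every $\alpha_j$ equals $1$ at $p$, and every Schubert polynomial is positive there by (S2) and (S3).

\begin{proposition}\label{prop:main}
Let $u,v\in S_{\Z_+}$ and $j,c\ge0$.
\begin{enumerate}
\item[(a)] $E_j(c,u,v)$ is nonnegative at $p$.
\item[(b)] If $E_j(c,u,v)$ is a nonzero polynomial, then $c+\mu_j\ge0$.
\item[(c)] If $\theta_{j+1}(u)=\theta_{j+1}(v)=0$, and $c+\mu_j\ge\mu_l$ for all $0\le l<j$, then $E_j(c,u,v)$ is positive at $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $j$. For $j=0$, all three parts hold because $\alpha_1^c\Sch_u\Sch_v$ is positive at $p$ and $\mu_0=0$.

Let $j\ge1$, and write $E_{j-1}(c',u',v')$ for the factor that $(b,\epsilon,\eta)$ indexes in \eqref{eq:rec}. By Lemma~\ref{lem:code}(a), $\mu_l(u',v')=\mu_l$ for all $l<j$. By \eqref{eq:descent} and \eqref{eq:step},
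\begin{equation}\label{eq:budget}
c'+\mu_{j-1}=b+\epsilon+\eta-1+\mu_{j-1}\le c+\mu_j,
\end{equation}
with equality when $(b,\epsilon,\eta)=(c,\theta_j(u),\theta_j(v))$.
\begin{enumerate}
\item[(a)] By induction, every summand of \eqref{eq:rec} is nonnegative at $p$.

\item[(b)] Some summand is nonzero. For this summand $c'+\mu_{j-1}\ge0$ by induction, and \eqref{eq:budget} gives the claim.

\item[(c)] It is enough to find one summand that is positive at $p$. Take $(b,\epsilon,\eta)=(c,\theta_j(u),\theta_j(v))$. By Lemma~\ref{lem:code}(b), we have $\epsilon=\delta_j(u)$, $\eta=\delta_j(v)$, and $\theta_j(u')=\theta_j(v')=0$. Equality in \eqref{eq:budget} gives
\[
c'+\mu_{j-1}=c+\mu_j\ge\mu_l\qquad\text{for all }0\le l<j.
\]
The case $l=j-1$ says that $c'\ge0$. Hence our triple is not $(0,0,0)$, and it does occur in \eqref{eq:rec}. The cases $l<j-1$ are the remaining hypotheses of (c) for $E_{j-1}(c',u',v')$, which is therefore positive at $p$.\qedhere
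\end{enumerate}
\end{proof}

\begin{example}
For $u=v=1342$ we have $(\mu_0,\ldots,\mu_4)=(0,-1,0,1,0)$. Starting from $j=3$ and $c=0$, the summands chosen in the proof of (c) are
\[
E_3(0,1342,1342),\quad E_2(1,1324,1324),\quad E_1(2,\id,\id),\quad E_0(1,\id,\id)=\alpha_1.
\]
The full recursion gives
\[
\partial_1\partial_2\partial_3\left(\Sch_{1342}^2\right)=\alpha_1+2\alpha_2+\alpha_3+2\Sch_{1324}=x_1+x_2+x_3+x_4.
\]
This is $\partial_1\partial_2\partial_3\Sch_{23514}$, and $\Sch_{23514}$ is the new term found in Example~\ref{ex:intro}.
\end{example}

\subsection{Proof of the Back-Stabilization Theorem}

\begin{corollary}\label{cor:criterion}
Let $u,v\in S_{\Z_+}$. There is a permutation $w$ with $c_{u,v}^w\ne0$ and $w(1)\ne1$ if and only if $\mu_i(u,v)\ge0$ for some $i\ge1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:detect}, such a $w$ exists exactly when $E_i(0,u,v)\ne0$ for some $i\ge1$. In that case $\mu_i\ge0$ by Proposition~\ref{prop:main}(b).

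Conversely, suppose that $\mu_j\ge0=\mu_0$ for some $j\ge1$. Then the last index $i$ at which $\mu_0,\mu_1,\ldots$ attains its maximum is at least $1$. Since $\mu_{i+1}<\mu_i$, \eqref{eq:step} gives $\theta_{i+1}(u)=\theta_{i+1}(v)=0$. So $E_i(0,u,v)\ne0$ by Proposition~\ref{prop:main}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
Write $V_k=V_k(u,v)$ and $M=\max_{i\ge0}\mu_i(u,v)$, and let $k\ge1$. By Lemma~\ref{lem:shift}, $V_{k-1}$ consists of those $w\in V_k$ for which $\gamma^k(w)$ fixes $1$. By Corollary~\ref{cor:criterion}, then, $V_{k-1}\ne V_k$ if and only if $\mu_i(\gamma^k(u),\gamma^k(v))\ge0$ for some $i\ge1$. Now
\[
\mu_i(\gamma^k(u),\gamma^k(v))=\begin{cases}-i,&\text{if }1\le i<k,\\ \mu_{i-k}(u,v)-k,&\text{if }i\ge k,\end{cases}
\]
so this happens if and only if $k\le M$. In other words,
\[
V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_M=V_{M+1}=V_{M+2}=\cdots.
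\]
Thus $\BS(u,v)=\St(u,v)=M$, which is \eqref{eq:back} together with Conjecture~\ref{conj:li}(a). Finally, $\lambda_i(v)\le i$ gives $\mu_i(u,v)\le\lambda_i(u)\le\max\{j\mid\theta_j(u)=1\}$ for every $i\ge0$, and Conjecture~\ref{conj:li}(b) follows.
\end{proof}

\section{Forward stabilization}\label{sec:forward}

\subsection{Degrees in one variable}

By (S3), $\FS(u,v)$ is the least $m\ge1$ with $\Sch_u\Sch_v\in H_m$. It therefore depends only on the degrees of $\Sch_u$ and $\Sch_v$ in the individual variables.

\begin{proposition}\label{prop:degree}
For $w\in S_{\Z_+}$ and $i\ge1$, we have $\deg_{x_i}\Sch_w\le\Lambda_{i+1}(w)$. Equality holds if $\Theta_i(w)=0$.
\end{proposition}

\begin{proof}
Fix $n$. We treat all $w\in S_n$ together, by downward induction on $i$. For $i\ge n$ both sides are zero.

For $i<n$, we have $\deg_{x_i}\Sch_w=\deg_{x_{i+1}}(s_i\Sch_w)$, and we expand $s_i\Sch_w$ by \eqref{eq:swap}. By induction and Lemma~\ref{lem:code}(a), the summand indexed by $\epsilon$ satisfies
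\[
\deg_{x_{i+1}}\left(\alpha_i^\epsilon\,\Sch_{ws_i^\epsilon}\right)\le\epsilon+\Lambda_{i+2}(w).
\]
Since $\epsilon\le\delta_i(w)\le\Theta_{i+1}(w)$, this is at most $\Lambda_{i+1}(w)$.

If $\Theta_i(w)=0$, then Lemma~\ref{lem:code}(c) and induction show that the summand with $\epsilon=\delta_i(w)$ has degree exactly $\Theta_{i+1}(w)+\Lambda_{i+2}(w)=\Lambda_{i+1}(w)$. The other summand, if there is one, has smaller degree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forward}}

Put $n=\max(\FS(u),\FS(v))$. If $n=1$, both sides of \eqref{eq:forward} equal $1$, so assume $n\ge2$. For $i\in\Z$, let $\nu_i=\Lambda_{i+1}(u)+\Lambda_{i+1}(v)+i$. Then
\begin{equation}\label{eq:nustep}
\nu_i-\nu_{i-1}=1-\Theta_i(u)-\Theta_i(v),
\end{equation}
which equals $1$ for $i\le1$. Hence the right side of \eqref{eq:forward} is $N=\max(\nu_1,\ldots,\nu_n)$, and $N\ge\nu_n=n$.

The product $\Sch_u\Sch_v$ involves only $x_1,\ldots,x_{n-1}$. For $1\le i<n$, Proposition~\ref{prop:degree} bounds its degree in $x_i$ by $\nu_i-i\le N-i$. So $\Sch_u\Sch_v\in H_N$.

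Now let $i\ge1$ be the first index with $\nu_i=N$. Then $\nu_{i-1}<\nu_i$, so $\Theta_i(u)=\Theta_i(v)=0$ by \eqref{eq:nustep}. One of $u,v$ moves $n$, and that permutation has $\Theta_n=1$. Hence $i<n\le N$. By the equality case of Proposition~\ref{prop:degree},
\[
\deg_{x_i}(\Sch_u\Sch_v)=\Lambda_{i+1}(u)+\Lambda_{i+1}(v)=N-i>0,
\]
so $\Sch_u\Sch_v\notin H_{N-1}$. Therefore $\FS(u,v)=N$.\qed

\end{document}
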